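# Asymptotic roundness for Gauss curvature flows with non scale invariant speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closed strictly convex hypersurfaces of $\mathbb R^{n+1}$ contracting with speed $f(K)$, where $K$ is the Gauss curvature. Here $f(K)=K^\alpha L(K)$ with $L$ slowly varying, and $K^{-1/(n+2)}f(K)$ has positive derivative. Under a logarithmic bound on the variation of $L$, we prove that all such hypersurfaces shrink to round points if and only if
$$K^{-1/(n+2)}f(K)\to\infty\quad\text{as }K\to\infty .$$
No pinching or symmetry is assumed. This extends the solution of Firey's problem beyond homogeneous speeds. It also shows that a factor as weak as an iterated logarithm turns the limiting ellipsoids of the affine normal flow into spheres. We further prove convergence to a round point for Bloore's abrasion equation in every dimension.

**Key words:** Gauss curvature flow, Firey's problem, Bloore flow, regular variation, entropy.

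## 1. Introduction

Let $n\ge1$ and let $\Omega_0\subset\mathbb R^{n+1}$ be a *smooth body*, that is, a convex body whose boundary is smooth with positive principal curvatures $\kappa_1,\dots,\kappa_n$. We move its boundary by
$$\partial_tX=-S\nu, \tag{1.1}$$
where $\nu$ is the outer normal. With $K=\kappa_1\cdots\kappa_n$, the speed is either
$$S=f(K), \tag{1.2}$$
or
$$S=\sum_{k=0}^n b_k\,e_k(\kappa),\qquad b_k\ge0,\quad b_n>0, \tag{1.3}$$
where $e_k$ is the $k$-th elementary symmetric function and $e_0=1$.

Under the hypotheses below, the bodies $\Omega_t$ stay smooth until a finite time $T$ at which their volume vanishes. Let $F(\rho)$ be the speed of a sphere of radius $\rho$, and let $\psi>0$ solve
$$\psi'=-F(\psi),\qquad \psi(T^-)=0 .$$
We say that $\Omega_t$ *shrinks to a round point* if, for some $x_\infty$, the support function of $(\Omega_t-x_\infty)/\psi(t)$ tends to $1$ in $C^2(\mathbb S^n)$ as $t\to T$.

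Firey [18] proposed $S=K$ as a model for the wear of stones and conjectured that they become round. Tso [25] proved contraction to a point, and Andrews [4] proved the conjecture for $n=2$. For $S=K^\alpha$, the picture was completed by the entropy estimates of Guan and Ni [20] and Andrews, Guan and Ni [6], and by the classification of solitons of Brendle, Choi and Daskalopoulos [9]. Every smooth body becomes round when
$$\alpha>\alpha_0:=\frac1{n+2}.$$
For $\alpha=\alpha_0$ the flow is affine invariant and the limits are ellipsoids [3].

These results rest on homogeneity, which makes the entropy monotone. Less is known without it. Expanding flows are studied in [15], nonhomogeneous functions of the mean curvature in [1], and contraction under a pinching assumption in [22]. Guan, Huang and Liu [19] obtain regularity up to extinction for a general class of speeds. Chen and Huang [12] treat $K^\alpha$ in space forms by an almost monotone entropy, with an error that is exponentially small after rescaling. We are not aware of a roundness theorem for arbitrary convex surfaces under a speed such as $K\log(e+K)$.

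The speed (1.3) with $n=2$ is Bloore's law for abrasion by particles of finite size [8, 16]. Its planar version is covered by [14]. We do not know of a proof of roundness for the full law in higher dimensions.

Our starting point is an idea from the blow-up theory of $u_t-\Delta u=u^pL(u)$. Chabi [11], following a rescaling of Duong, Nguyen and Zaag [17], normalizes by the solution of the associated ODE and regards $L$ as a nonautonomous perturbation. He observes that this perturbation, although not integrable in rescaled time, is square integrable, which suffices to correct the energy into a Lyapunov functional. We carry this idea over to (1.1).

## 2. Main results

### 2.1. Statements of main results

Let $f\in C^\infty(0,\infty)$ be positive and put $a(K)=Kf'(K)/f(K)$. We assume that
$$a(K)>\alpha_0\quad\text{for all }K>0, \tag{2.1}$$
and that, for some $\alpha\ge\alpha_0$ and $\gamma>\frac12$,
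$$(a(K)-\alpha)^2+|Ka'(K)|=O\big((\log K)^{-2\gamma}\big)\quad\text{as }K\to\infty. \tag{2.2}$$
Without loss of generality $\gamma<1$. We write $L(K)=K^{-\alpha}f(K)$ and $\varepsilon=a-\alpha=KL'/L$.

**Theorem 2.1.** *Assume (1.2), (2.1), (2.2) and $\alpha>\alpha_0$. Then every smooth body shrinks to a round point.*

At the affine exponent, the slowly varying factor decides the outcome. In this case $L$ is increasing, by (2.1).

**Theorem 2.2.** *Assume (1.2), (2.1), (2.2) and $\alpha=\alpha_0$.*

*(i) If $L$ is unbounded, every smooth body shrinks to a round point.*

*(ii) If $L$ is bounded, there are initial ellipsoids for which the ratio of the circumradius to the inradius of $\Omega_t$ stays away from $1$.*

**Theorem 2.3.** *Under Bloore's flow (1.3), every smooth body shrinks to a round point.*

**Remark 2.1.**

- Theorem 2.1 applies to $K^\alpha\log^b(A+K)$ for any $b\in\mathbb R$, and to $K^\alpha\big(2+\sin\log^b(A+K)\big)$ for $0<b<\frac12$, provided $A$ is large. It also applies to finite sums of powers with exponents above $\alpha_0$.
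- Theorem 2.2(i) applies to $K^{\alpha_0}\log^b(e+K)$ for $b>0$ and to $K^{\alpha_0}\log\log(3+K)$. Part (ii) applies to $K^{\alpha_0}\big(2-1/\log(e+K)\big)$.
- We do not know whether the rate in (2.2) can be dropped.

Theorems 2.1, 2.2 and 2.3 are proved in Sections 3, 4 and 5 respectively. The Appendix contains the curvature estimates. By Proposition A.1, it suffices for roundness to show that the circumradius $\rho_+$ and inradius $\rho_-$ satisfy
$$\rho_+(t)/\rho_-(t)\to1\quad\text{as }t\to T. \tag{2.3}$$

### 2.2. Ideas of proofs

We compare $f$ with a pure power near a reference curvature $K_*$. The entropy of the pure power flow then increases at a rate of at most $C(\log K_*)^{-2\gamma}$, the square of the size of the perturbation. This is the analogue of the energy inequality in [11].

In [11], a type I estimate is available beforehand. Its counterpart here is a bound on $\rho_+/\rho_-$, which has to be proved. For $\alpha\ge1$ we adapt $K_*$ to the shape, so that the error bound is uniform in the eccentricity. For $\alpha<1$ we use a second entropy built from $f$.

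For $\alpha=\alpha_0$ the entropy does not distinguish between ellipsoids, so we compute the drift along them. The first order term has size $\varepsilon$ and points toward the ball, and all remaining terms are integrable. Roundness therefore depends on the divergence of $\int^\infty\varepsilon\,dK/K$, that is, on the unboundedness of $L$.

## 3. Proof of Theorem 2.1

### 3.1. Entropy functional and its properties

In this subsection and the next, $\alpha\ge\alpha_0$. Let $B$ be the unit ball, $g$ the metric of $\mathbb S^n$, and $d\theta$ its uniform probability measure. If $h$ is the support function of a smooth body $\Omega$, then
$$X=h\nu+\nabla h,\qquad r=\nabla^2h+hg,\qquad K=1/\det r .$$
The flow reads $h_t=-S$. Define $R$ by $|\Omega|=R^{n+1}|B|$, so that $R^{n+1}=\int hK^{-1}d\theta$. We use the time variable $s=-\log R$, which tends to infinity and satisfies
$$\frac{ds}{dt}=\frac{P}{R^{n+1}},\qquad P=\int\frac SK\,d\theta .$$

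Put $p=1-1/\alpha$ and $h_z=h-z\cdot\nu$. The entropy is
$$\mathcal E(\Omega)=\sup_{z\in\operatorname{int}\Omega}\ \frac1p\log\int h_z^p\,d\theta-\log R,$$
where the first term means $\int\log h_z\,d\theta$ when $p=0$. We recall the following facts, valid for all convex bodies. See [6, 20] for $\alpha>\alpha_0$, and [23, Chapter 10] for $\alpha=\alpha_0$.

**Proposition 3.1.** *The supremum is attained at a unique interior point, called the entropy point, and $\mathcal E\ge0$. Take this point as origin.*

*(i) If $\alpha>\alpha_0$, then $\mathcal E$ vanishes only on balls, and $\mathcal E\le\Lambda$ implies $C^{-1}R\le h\le CR$ with $C=C(n,\alpha,\Lambda)$.*

*(ii) If $\alpha=\alpha_0$, the entropy point is the Santaló point. Moreover $\mathcal E$ is affine invariant, is at most $C(n)$, and vanishes exactly on ellipsoids. Some centered ellipsoid $E$ satisfies $E\subset\Omega\subset C(n)E$.*

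Until the Appendix, $h$ is always measured from the entropy point. Thus
$$\int h^{p-1}\nu\,d\theta=0. \tag{3.1}$$
Introduce two probability measures and their relative density:
$$d\sigma=\frac{h\,d\theta}{KR^{n+1}},\qquad d\mu=\frac{h^p\,d\theta}{\int h^p\,d\theta},\qquad Y=\frac{d\mu}{d\sigma}.$$
Write $\langle\cdot\rangle$ for the $\sigma$-average, so that $\langle Y\rangle=1$, and set
$$\mathcal D=\Big\langle\frac{(Y-1)^2}{Y+1}\Big\rangle\in[0,2].$$

By strict concavity and the implicit function theorem, the entropy point moves smoothly. By (3.1), its motion does not contribute to the derivative of $\mathcal E$. Hence, if at each time $Z$ is any positive constant multiple of $S/h$,
$$\partial_s\mathcal E=1-\frac{\langle YZ\rangle}{\langle Z\rangle}. \tag{3.2}$$

**Lemma 3.1.** *Let $\Omega_j$ be smooth bodies with $R=1$, $C^{-1}\le h_j\le C$ and $\mathcal D_j\to0$. Then a subsequence converges to $B$ if $\alpha>\alpha_0$, and to a centered ellipsoid if $\alpha=\alpha_0$.*

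*Proof.* Pass to a Hausdorff limit, with support function $h>0$. Since $\langle|Y-1|\rangle^2\le2\mathcal D$, we have $\mu_j-\sigma_j\to0$ in total variation. Area measures are weakly continuous, so the area measure of the limit is a multiple of $h^{-1/\alpha}d\theta$.

This density is positive and Lipschitz. By Caffarelli's regularity theorem for the Minkowski problem [10] and Schauder estimates, the limit is a smooth body with $K^\alpha=ch$. Such a body is a ball if $\alpha>\alpha_0$ and an ellipsoid if $\alpha=\alpha_0$ (see [9], and [5] for $n=1$). The equation forces it to be centered. ∎

### 3.2. Control of the nonhomogeneous terms

Assume (1.2), (2.1) and (2.2). By Proposition A.1, an initial bound $K\ge K_0>0$ persists. Given a time and a number $h_*>0$, define
$$K_*=\frac{h_*^{1/\alpha}}{R^{n+1}}\int h^pd\theta=R^{-n}\Big(\frac{h_*}R\Big)^{1/\alpha}e^{p\mathcal E},\qquad \xi=\Big|\log\frac h{h_*}\Big|,\qquad \omega=(\log K_*)^{-\gamma}.$$
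Then
$$K=K_*\,Y\,(h/h_*)^{1/\alpha}, \tag{3.3}$$
and in (3.2) we may take
$$Z=Y^\alpha\ell,\qquad \ell=L(K)/L(K_*).$$

**Lemma 3.2.** *Suppose that at some time $\int e^{\xi/3}d\mu\le\Lambda$ and $K_*\ge\bar K$. Then at that time*
$$\partial_s\mathcal E\le-c\,\mathcal D+C\omega^2. \tag{3.4}$$
*Here $\bar K,c,C>0$ depend only on $n,f,K_0,\Lambda$.*

*Proof.* We first check that $|\log\ell|\le C\omega|\log(K/K_*)|$. For $K\ge\sqrt{K_*}$, this follows by integrating (2.2). For $K_0\le K\le\sqrt{K_*}$, use $|\log\ell|\le C(\log K_*)^{1-\gamma}$ and $|\log(K/K_*)|\ge\frac12\log K_*$. By (3.3),
$$|\log\ell|\le C_0\,\omega\,(|\log Y|+\xi). \tag{3.5}$$
Take $\bar K$ large, so that $\omega$ is small and in particular $C_0\omega\le\alpha/4$.

Where $|\log Y|\ge4C_0\omega\xi/\alpha$, we have $|\log\ell|\le\frac\alpha2|\log Y|$, and so
$$(Y-1)(Z-1)\ge(Y-1)(Y^{\alpha/2}-1)\ge c\,\frac{(Y-1)^2}{Y+1}.$$
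Elsewhere $|\log Y|+|\log Z|\le C\omega\xi$, and so
$$|(Y-1)(Z-1)|+(Y-1)^2\le C\omega^2\xi^2e^{C\omega\xi}\,Y\le C\omega^2e^{\xi/3}\,Y .$$
Averaging gives
$$\langle YZ\rangle-\langle Z\rangle=\langle(Y-1)(Z-1)\rangle\ge c\,\mathcal D-C\omega^2. \tag{3.6}$$

If $\langle YZ\rangle\ge2\langle Z\rangle$, then $\partial_s\mathcal E\le-1$ and (3.4) holds. Suppose instead that $\langle YZ\rangle<2\langle Z\rangle$. It remains to bound $\langle Z\rangle$ on both sides.

The set $\{Y\ge\frac14,\ e^{\xi/3}\le4\Lambda\}$ has $\mu$-measure at least $\frac12$, and $Z\ge c$ on it by (3.5). Hence $\langle Z\rangle\ge\frac12\int Z\,d\mu\ge c$.

On $\{Y\le4\}$, with $b=\min(1,\alpha/2)$, we have $Z\le CY^be^{C_0\omega\xi}\le C(1+Ye^{\xi/3})$. Hence
$$\langle Z\rangle\le C+\tfrac14\langle YZ\rangle\le C+\tfrac12\langle Z\rangle .$$
Now (3.4) follows from (3.2) and (3.6). ∎

### 3.3. Nondegeneracy of the shape

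For $\alpha<1$ we need a version, adapted to $f$, of the curvature entropies of Chow and Andrews (see [2]). Put $\lambda=1-\alpha_0$ and
$$\eta(K)=\int_K^\infty\frac{f(k)}{k^2}dk,\qquad \beta=-\frac{K\eta'}{\eta},\qquad N=\int\eta(K)\,d\theta,\qquad d\pi=\frac{\eta(K)}N\,d\theta .$$

**Lemma 3.3.** *Let $\alpha_0\le\alpha<1$. Then $0<\beta<\lambda$. As $K\to\infty$, $\beta\to1-\alpha$ and $K\beta'=O((\log K)^{-2\gamma})$. Moreover*
$$\partial_s\log N\ge-n\int\beta(K)\,d\pi. \tag{3.7}$$

*Proof.* The claims on $\beta$ follow from (2.1), (2.2) and the formulas
$$\frac1{\beta}=\int_1^\infty\frac{f(Kx)}{f(K)}\frac{dx}{x^2},\qquad K\Big(\frac1\beta\Big)'=\int_1^\infty\big(a(Kx)-a(K)\big)\frac{f(Kx)}{f(K)}\frac{dx}{x^2}.$$
Indeed, for large $K$ and $x\ge1$ we have $f(Kx)\le x^{(1+\alpha)/2}f(K)$ and $|a(Kx)-a(K)|\le C(\log K)^{-2\gamma}\log x$.

Let $(r^{ij})$ be the inverse of $r$. Since $K_t=Kr^{ij}(\nabla_i\nabla_jS+Sg_{ij})$,
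$$\frac{dN}{dt}=-\int\frac SK\,r^{ij}(\nabla_i\nabla_jS+Sg_{ij})\,d\theta\ge-\frac{nP^2}{R^{n+1}} .$$
The last step is Minkowski's quadratic inequality [23, Chapter 7] for the support functions $h$ and $S+Ch$, with $C$ large. Thus $\partial_sN\ge-nP=-n\int\beta\eta\,d\theta$. ∎

**Proposition 3.2.** *Under the assumptions of Theorem 2.1, $\mathcal E$ is bounded along the flow.*

*Proof.* **Case $\alpha\ge1$.** Let $D$ be the diameter. Let $z$ be the midpoint and $u$ the direction of a segment realizing it. Then
$$h_z\ge\tfrac12D\,|u\cdot\nu|. \tag{3.8}$$
Since $p\ge0$, the maximality of the entropy point gives $\int h^pd\theta\ge cD^p$. As $h\le D$, it follows that $d\mu\le C\,d\theta$. Also $\int(h_z/h)\,d\mu=1$ by (3.1).

Choose $h_*=D$. Hölder's inequality gives
$$\int e^{\xi/3}d\mu=\int\Big(\frac{h_z}h\Big)^{1/3}\Big(\frac D{h_z}\Big)^{1/3}d\mu\le C\Big(\int|u\cdot\nu|^{-1/2}d\theta\Big)^{2/3}\le C.$$
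Moreover $K_*\ge cD/R^{n+1}\ge ce^{ns}$. By Lemma 3.2, $\partial_s\mathcal E\le Cs^{-2\gamma}$ for large $s$, and this is integrable.

**Case $\alpha_0<\alpha<1$.** There is $\delta>0$ such that $\delta\le\beta\le\lambda-\delta$ on $[K_0,\infty)$. Let $s$ be large, and put
$$\hat K=R^nK,\qquad \mathcal N=\log\frac{\eta(R^{-n})}N .$$
The affine isoperimetric inequality [23, Chapter 10] states that $\int\hat K^{-\lambda}d\theta\le1$. The bounds on $\beta$ give
$$\frac{\eta(K)}{\eta(R^{-n})}\le(1+\hat K^{-\lambda})\,e^{-\delta|\log\hat K|}.$$
Therefore $\int e^{\delta|\log\hat K|}d\pi\le2e^{\mathcal N}$. By Jensen's inequality,
$$\delta\int|\log\hat K|\,d\pi\le\mathcal N+\log2. \tag{3.9}$$

Small curvatures carry little weight. Indeed, (3.7) gives $N\ge cR^{n(\lambda-\delta)}$, and $\eta(K)\le\eta(K_0)$, so
$$\pi\{K\le R^{-\delta/2}\}\le CN^{-1}R^{-\delta/2}\int K^{-\lambda}d\theta\le CR^{\delta/2}.$$
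Where $K>R^{-\delta/2}$, Lemma 3.3 gives $|\beta(K)-\beta(R^{-n})|\le Cs^{-2\gamma}|\log\hat K|$. From (3.7) and (3.9) we obtain
$$\partial_s\mathcal N\le n\int\big(\beta(K)-\beta(R^{-n})\big)d\pi\le Cs^{-2\gamma}(\mathcal N+2).$$
Hence $\mathcal N$ is bounded.

By (3.9), the set $\{|\log\hat K|\le C\}$ has $\pi$-measure at least $\frac12$ for a suitable $C$. On this set $d\pi\le C\,d\theta$, so $\int\hat K^{\alpha-1}d\theta\ge c$. Finally, Hölder's inequality applied to $K^{\alpha-1}=(h/K)^{1-\alpha}(h^p)^\alpha$ gives
$$\int\hat K^{\alpha-1}d\theta\le e^{-(1-\alpha)\mathcal E}.$$
Thus $\mathcal E$ is bounded. ∎

### 3.4. Convergence

*Proof of Theorem 2.1.* By Propositions 3.1 and 3.2, $C^{-1}R\le h\le CR$. Apply Lemma 3.2 with $h_*=R$. For a suitable $C_1$ and large $s$, the corrected entropy
$$\mathcal G=\mathcal E+C_1s^{1-2\gamma}$$
satisfies $\partial_s\mathcal G\le-c\,\mathcal D$. Since $\mathcal G\ge0$, we have $\mathcal D\to0$ along a sequence $s_j\to\infty$. By Lemma 3.1, $\mathcal E\to0$ along a subsequence. By monotonicity of $\mathcal G$, $\mathcal E\to0$ as $s\to\infty$.

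Every Hausdorff limit of $\Omega_t/R$ then has zero entropy, as one sees by passing to the limit at each fixed interior point $z$. Such a limit is a ball, and (2.3) follows. ∎

## 4. Proof of Theorem 2.2

Here $\alpha=\alpha_0$, $p=-n-1$ and $\varepsilon>0$. Viewed on $\partial\Omega$, the measures $\sigma$ and $\mu$ are invariant under linear maps, since they are the normalized cone volume measures of $\Omega$ and of its polar body. So are $Y$ and $\mathcal D$.

Let $Q$ be a traceless matrix. The volumes of $\Omega$ and its polar are unchanged by $e^{\tau Q}$. Differentiating at $\tau=0$ gives the following form of an identity of Chou and Wang [13]:
$$\Big\langle\frac{QX\cdot\nu}{h}\,(Y-1)\Big\rangle=0. \tag{4.1}$$
Separating the sets $\{Y\ge\frac12\}$ and $\{Y<\frac12\}$, we also have, for bounded $\varphi$,
$$\langle|\varphi|\,|Y-1|\rangle\le C\sqrt{\mathcal D}\,\|\varphi\|_{L^2(\mu)}+C\,\mathcal D\,\|\varphi\|_\infty. \tag{4.2}$$

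### 4.1. Stability of ellipsoids

**Lemma 4.1.** *There are $\mathcal D_0,C>0$, depending only on $n$, with the following property. If $\Omega$ is a smooth body with $\mathcal D\le\mathcal D_0$, then $\Omega=RA\tilde\Omega$, where $A$ is symmetric positive definite with $\det A=1$, and the support function $1+v$ of $\tilde\Omega$ satisfies*
$$\|v\|_{C^1}\le\tfrac12,\qquad \mathcal E+\int(v^2+|\nabla v|^2)\,d\theta\le C\,\mathcal D .$$

*Proof.* Choose a unimodular $A$ minimizing $\|v\|_2$. After a rotation of $\tilde\Omega$, it is symmetric and positive definite. Suppose the statement fails with $C=j$ along a sequence with $\mathcal D_j\to0$. We work with $\tilde\Omega_j$ and omit tildes and indices.

By Proposition 3.1(ii), Lemma 3.1 and minimality, $\|v\|_2\to0$ along a subsequence. By convexity, $v\to0$ in $C^1$. Put $\delta^2=\|v\|_2^2+\mathcal D$.

For bounded $\varphi$ we have $\int\varphi K^{-1}d\theta=\int\varphi h^{-1}d\mu-\langle\varphi h^{-1}(Y-1)\rangle$. Expanding in $v$ and using (4.2), we get
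$$\begin{aligned}\int\varphi\,(K^{-1}-1)\,d\theta={}&-(n+2)\int\varphi v\,d\theta+(n+1)\int v\,d\theta\int\varphi\,d\theta\\&+O\big(\delta^2\|\varphi\|_\infty+\sqrt{\mathcal D}\,\|\varphi\|_2\big).\end{aligned} \tag{4.3}$$

Let $V_k$ be the mixed volume of $k$ copies of $\Omega$ and $n+1-k$ copies of $B$, divided by $|B|$. By the Aleksandrov–Fenchel inequalities, this sequence is log-concave. Since $V_0=V_{n+1}=1$, we have $1\le V_k\le V_1^k$. In particular $\int vK^{-1}d\theta=1-V_n\le0$. Taking $\varphi=v$ in (4.3) gives
$$0\le V_1-1=\int v\,d\theta\le\int v\,(1-K^{-1})\,d\theta\le C\delta^2 .$$
Thus $V_k=1+O(\delta^2)$ for all $k$. Since $\mathcal E\le\log V_1$ and $V_2=\int(h^2-\frac1n|\nabla h|^2)d\theta$, we obtain
$$\mathcal E+\int(v^2+|\nabla v|^2)\,d\theta\le C\delta^2 .$$
The failure of the lemma now forces $\mathcal D=o(\delta^2)$. Along a subsequence, $v/\delta\to\bar v$ in $L^2$, with $\|\bar v\|_2=1$ and $\int\bar v\,d\theta=0$.

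Next we linearize the left side of (4.3). Fix a smooth $\varphi$ with $|\varphi|\le\frac12$ such that $1\pm\varphi$ are support functions. For $0\le k\le n$, let $m_k$ be the mixed volume of $\varphi$, $k$ copies of $\Omega$ and $n-k$ copies of $B$, divided by $|B|$. Then
$$m_1-m_0=\frac1n\int v\,(\Delta+n)\varphi\,d\theta=O(\delta),\qquad m_n-m_0=\int\varphi\,(K^{-1}-1)\,d\theta .$$
Both sequences $x_k=V_k\pm m_k$ are log-concave and at least $\frac12$. Hence
$$x_{k+1}-2x_k+x_{k-1}\le2(x_k-x_{k-1})^2 .$$
Using both signs and induction on $k$, we find $m_{k+1}-2m_k+m_{k-1}=O(\delta^2)$. Therefore
$$m_n-m_0=\int v\,(\Delta+n)\varphi\,d\theta+O(\delta^2).$$

Dividing (4.3) by $\delta$ and passing to the limit yields $\Delta\bar v+2(n+1)\bar v=0$. So $\bar v=Q\nu\cdot\nu$ with $Q$ symmetric and traceless. But minimality gives $\int v\,(QX\cdot\nu)\,d\theta=0$, and $X\to\nu$ uniformly. Hence $\int\bar v^2d\theta=0$, a contradiction. ∎

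### 4.2. Drift of the eccentricity

Let $\bar x$ and $M$ be the mean and covariance matrix of the uniform probability measure on $\Omega$. We measure eccentricity by
$$\Xi=\log\frac{\operatorname{tr}M^{-1}}{n+1}+\frac{\log\det M}{n+1}\ge0 .$$
It vanishes exactly when $M$ is a multiple of the identity.

In this section we choose $h_*=\min h$. If $\Omega=RA\tilde\Omega$ with $A$ symmetric and positive definite, then at the point corresponding to the normal $\nu$ of $\tilde\Omega$,
$$h=R\,\tilde h(\nu)/|A^{-1}\nu|. \tag{4.4}$$
By Proposition 3.1(ii), we can arrange that $C^{-1}\le\tilde h\le C$. In this parametrization $d\mu\le C\,d\theta$ and $h/h_*\le C/|u\cdot\nu|$, where $u$ is a unit eigenvector for the least eigenvalue of $A$. Also $\operatorname{tr}M^{-1}$ is comparable to $h_*^{-2}$, and $\det M$ to $R^{2n+2}$. Consequently
$$\int e^{\xi/3}d\mu\le C(n),\qquad \Big|\log K_*-ns+\frac{n+2}2\,\Xi\Big|\le C(n). \tag{4.5}$$
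In particular, (3.4) holds whenever $K_*$ is large.

**Lemma 4.2.** *Put $\varepsilon_*=\varepsilon(K_*)$. If $K_*\ge\bar K$, then*
$$\partial_s\Xi\le-c\,\varepsilon_*\min(\Xi,1)+C(\mathcal D+\omega^2),\qquad |\partial_s\Xi|\le C(\varepsilon_*+\mathcal D+\omega^2).$$
*The constants $\bar K,c,C$ depend only on $n,f,K_0$.*

*Proof.* Differentiating $M$ gives
$$\partial_s\Xi=-(n+1)\frac{\langle qZ\rangle}{\langle Z\rangle},\qquad q=\frac{M^{-1}x\cdot x}{n+1}-\frac{|M^{-1}x|^2}{\operatorname{tr}M^{-1}},\qquad x=X-\bar x. \tag{4.6}$$
The same formula for a homothety, where $Z=1$, shows that $\langle q\rangle=0$. Also $|q|\le C(n)$ by Proposition 3.1(ii), so $|\partial_s\Xi|\le C$. We may therefore assume that $\mathcal D$ is small.

*Step 1: expansion of $Z$.* We claim that
$$\big|Z-1-\alpha_0(Y-1)-(n+2)\varepsilon_*\xi Y\big|\le C\frac{(Y-1)^2}{Y+1}+C\omega^2e^{\xi/3}Y. \tag{4.7}$$
Suppose first that $\frac12\le Y\le2$. Put $\tau=\log(K/K_*)=\log Y+(n+2)\xi$. By (2.2), $\varepsilon_*\le C\omega$ and $\log\ell=\varepsilon_*\tau+O(\omega^2\tau^2)$. Together with (3.5), this gives $\ell=1+\varepsilon_*\tau+O(\omega^2e^{\xi/3})$. Multiplying by the expansion of $Y^{\alpha_0}$ and applying Young's inequality to the cross terms gives (4.7).

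For other values of $Y$, we have $(Y-1)^2/(Y+1)\ge c(1+Y)$ and $\varepsilon_*\xi Y\le Y+C\omega^2\xi^2Y$. By (3.5),
$$Z\le1+Ye^{C\omega\xi}\le1+CY+C\omega^2e^{\xi/3}Y .$$
So (4.7) holds again.

It follows that $\frac12\le\langle Z\rangle\le2$ and
$$\langle qZ\rangle=\alpha_0\langle q(Y-1)\rangle+(n+2)\varepsilon_*\int q\,\xi\,d\mu+O(\mathcal D+\omega^2). \tag{4.8}$$

*Step 2: the two main terms.* Take $A$, $\tilde\Omega$ and $v$ from Lemma 4.1, and parametrize by the normal $\nu$ of $\tilde\Omega$. Put
$$W=\frac{A^{-2}}{\operatorname{tr}A^{-2}},\qquad Q=\frac I{n+1}-W,\qquad w=W\nu\cdot\nu,\qquad \chi=|v|+|\nabla v|+\sqrt{\mathcal D}.$$
Then $\chi\le C$ and $\int\chi^2d\theta\le C\mathcal D$.

By Urysohn's inequality, the convex hull of $\tilde\Omega\cup B$ has volume at most $|B|(1+\|v\|_1)^{n+1}$. Hence $|\tilde\Omega\,\triangle\,B|\le C\sqrt{\mathcal D}$.So the mean of $\tilde\Omega$ is $O(\sqrt{\mathcal D})$, and its covariance is $\tilde M=I/(n+3)+O(\sqrt{\mathcal D})$. Substituting $M=R^2A\tilde MA$ in (4.6), we obtain, uniformly in $A$,
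$$q=(n+3)\,\frac{Q\tilde X\cdot\nu}{\tilde h}+O(\chi)=(n+3)\Big(\frac1{n+1}-w\Big)+O(\chi).$$
The first expression, with (4.1) and (4.2), gives $\langle q(Y-1)\rangle=O(\mathcal D)$.

By (4.4), $\xi=-\frac12\log w+c_*+O(\chi)$ for a constant $c_*$ with $|c_*|\le C$. Also $d\mu=(1+O(\chi))\,d\theta$. Since $(u\cdot\nu)^2/(n+1)\le w\le1$ for some unit vector $u$, we have $\|\log w\|_2\le C$. The mean of $w$ is $1/(n+1)$. The second expression for $q$ therefore gives
$$\int q\,\xi\,d\mu=\frac{n+3}2J+O(\sqrt{\mathcal D}),\qquad J=\int\Big(w-\frac1{n+1}\Big)\log\big((n+1)w\big)\,d\theta .$$
Since $w\le1$,
$$C\ge J\ge\int\Big(w-\frac1{n+1}\Big)^2d\theta\ge c|Q|^2 .$$

Finally, $\hat W=M^{-1}/\operatorname{tr}M^{-1}$ equals $W+O(\sqrt{\mathcal D})$, and $(n+1)\Xi=-\log\det((n+1)\hat W)$. As $\operatorname{tr}\hat W=1$, this gives $\min(\Xi,1)\le C(|Q|^2+\mathcal D)$. We conclude by (4.6), (4.8) and $\varepsilon_*\sqrt{\mathcal D}\le C(\omega^2+\mathcal D)$. ∎

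### 4.3. Conclusion of the proof

*Proof of Theorem 2.2(i). Step 1: $K_*$ is unbounded.* Suppose that $K_*\le C$ for all $s$, and fix a small $\delta>0$. By (3.3), (4.5) and Jensen's inequality,
$$\int K^{-\lambda+2\delta}d\theta\le R^{n\lambda}K_*^{2\delta}\big\langle Y^{\alpha_0+2\delta}e^{2\delta(n+2)\xi}\big\rangle\le CR^{n\lambda}.$$
Since $\eta(K)\le CK^{-\lambda+\delta}$ for $K\ge K_0$, it follows that
$$NR^{-n\lambda}\int K^\delta d\pi\le C. \tag{4.9}$$
On the other hand, (3.7) gives
$$\partial_s\log(NR^{-n\lambda})\ge n\int(\lambda-\beta(K))\,d\pi>0 .$$
Thus $NR^{-n\lambda}\ge c$, and (4.9) shows that $\pi\{K\le C'\}\ge\frac12$ for some $C'$. As $\lambda-\beta\ge c$ on $[K_0,C']$, the quantity $NR^{-n\lambda}$ grows exponentially. This contradicts (4.9).

*Step 2: a Lyapunov functional.* By Lemmas 3.2 and 4.2, for a large constant $C_2$ the function $\mathcal H=\Xi+C_2\mathcal E$ satisfies
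$$\partial_s\mathcal H\le-c\,\varepsilon_*\min(\Xi,1)+C\omega^2\quad\text{whenever }K_*\ge\bar K. \tag{4.10}$$
By (4.5) and the boundedness of $\mathcal E$, the function $k(s)=ns-\frac{n+2}2\mathcal H$ differs from $\log K_*$ by a bounded amount. By (4.10), $k'\ge n/2$ whenever $k$ is large. Step 1 therefore implies $\log K_*\ge ns/2-C$. Hence $\omega^2\le Cs^{-2\gamma}$ for large $s$.

It now follows from (4.10) that $\mathcal H$ has a finite limit and that
$$\int^\infty\varepsilon_*\min(\Xi,1)\,ds<\infty .$$
Likewise, (3.4) shows that $\mathcal E$ has a limit and that $\int^\infty\mathcal D\,ds<\infty$. By Lemma 4.1, $\mathcal E\to0$. Thus $\Xi$ has a limit.

*Step 3: the limit of $\Xi$ is zero.* Since $\Xi$ is bounded, (4.5) and (2.2) give
$$\varepsilon_*=\varepsilon(e^{ns})+O(s^{-2\gamma})=\frac1n\frac d{ds}\log L(e^{ns})+O(s^{-2\gamma}). \tag{4.11}$$
As $L$ is unbounded, $\int^\infty\varepsilon_*\,ds=\infty$, and so $\Xi\to0$.

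The bodies $\Omega_t/R$ are now precompact among convex bodies. Every limit has $\mathcal E=0$ and $\Xi=0$, so it is a ball. This proves (2.3). ∎

*Proof of Theorem 2.2(ii).* Start from an ellipsoid with $\Xi=1$ and $R=e^{-s_0}$. For large $s_0$ we can take $K_0=1$, so the constants in Lemmas 3.2 and 4.2 do not depend on $s_0$.

As long as $\Xi\le2$, we have $\log K_*=ns+O(1)$, and (4.11) holds. Since $\mathcal E$ vanishes initially and is nonnegative, (3.4) gives $\int_{s_0}^s\mathcal D\le Cs_0^{1-2\gamma}$. Lemma 4.2 then yields
$$|\Xi(s)-1|\le Cs_0^{1-2\gamma}+C\log\frac{L(\infty)}{L(e^{ns_0})}.$$
For large $s_0$ the right side is less than $\frac12$. By continuity, $\frac12\le\Xi\le\frac32$ for all $s$. Hence $\rho_+/\rho_-$ stays away from $1$. ∎

## 5. Proof of Theorem 2.3

After rescaling time, assume $b_n=1$. We use Section 3.1 with $\alpha=1$, so that $Y=R^{n+1}K/h$. Write $P=1+P_0$. By the monotonicity of mixed volumes and the boundedness of the diameter $D$,
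$$0\le P_0=\sum_{k<n}b_k\int e_{n-k}(r)\,d\theta\le CD .$$
For $Z=R^{n+1}S/h$ we have $Z\ge Y$ and $\langle Z\rangle=1+P_0$. Since $\langle Y^2\rangle\ge1+\mathcal D$, formula (3.2) gives
$$\partial_s\mathcal E\le\frac{P_0-\mathcal D}{1+P_0}. \tag{5.1}$$

As $P_0$ is bounded, $\partial_s\mathcal E\le1-c$ for some $c>0$. By (3.8), $\log D\le\mathcal E-s+C$. Hence $D\le Ce^{-cs}$. Returning to (5.1), we find that for a suitable $C_1$,
$$\partial_s\big(\mathcal E+C_1e^{-cs}\big)\le-c\,\mathcal D .$$
In particular $\mathcal E$ is bounded, and the argument of Section 3.4 gives (2.3). ∎

## Appendix: Existence and curvature estimates

The speed bounds below adapt arguments of Tso [25], Smoczyk [24], and Andrews, McCoy and Zheng [7].

**Proposition A.1.** *Assume either (1.2), (2.1), (2.2), or (1.3).*

*(i) Every smooth body has a smooth evolution on a maximal finite interval $[0,T)$, and $R\to0$ as $t\to T$. In case (1.2), $\min K$ is nondecreasing.*

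*(ii) If (2.3) holds, then $\Omega_t$ shrinks to a round point.*

*Proof.* The origin is now fixed in time. The matrix $S^{ij}=-\partial S/\partial r_{ij}$ is positive definite, so $h_t=-S$ is parabolic and has a local solution. Put
$$\mathcal L=\partial_t-S^{ij}\nabla_i\nabla_j,\qquad \mathcal T_1=S^{ij}r_{ij}=\sum_i\kappa_i\partial_{\kappa_i}S,\qquad \mathcal T_2=S^{ij}g_{ij}=\sum_i\kappa_i^2\partial_{\kappa_i}S .$$
Then
$$\mathcal LS=\mathcal T_2S,\qquad \mathcal Lh=\mathcal T_2h-\mathcal T_1-S. \tag{A.1}$$
Thus $\min S$ is nondecreasing, and $T<\infty$.

For some $m$ we have $\mathcal T_1\le mS$ along the flow, and $0<-\rho F'(\rho)\le mF(\rho)$ for $\rho\le\operatorname{diam}\Omega_0$. Moreover
$$\mathcal T_2\ge cS\bar\kappa. \tag{A.2}$$
In case (1.2), $\bar\kappa$ is the largest principal curvature. In case (1.3), we assume $S\ge2b_0$, and $\bar\kappa$ is the largest curvature occurring in the largest nonconstant term $b_k\kappa_{i_1}\cdots\kappa_{i_k}$ of $S$. In both cases, $S\ge F(\rho)$ with $\rho$ small implies $\bar\kappa\ge c/\rho$.

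*Step 1: speed bounds.* Let $t_0<t_1<T$. Suppose that $\Omega_{t_1}$ contains a ball of radius $2\rho$, and take its center as origin. At a spatial maximum of $U=S/(h-\rho)$, for $t\le t_1$, (A.1) gives
$$U_t\le U^2(1+m-\rho\mathcal T_2/S).$$
By (A.2), this is at most $-U^2$ when $U\ge CF(\rho)/\rho$. Hence
$$S(\cdot,t_1)\le\operatorname{diam}(\Omega_{t_0})\max\Big\{\frac{CF(\rho)}\rho,\ \frac1{t_1-t_0}\Big\}. \tag{A.3}$$

For $z\in\Omega_{t_0}$, the function $h_z+(1+m)(t-t_0)S$ is a supersolution for $\mathcal L-\mathcal T_2$ and is nonnegative at $t_0$. So it stays nonnegative. Choosing $z=X(\nu,t_0)$ gives
$$(1+m)(t-t_0)S(\nu,t)\ge h(\nu,t_0)-h(\nu,t). \tag{A.4}$$

*Step 2: the largest radius.* In a frame diagonalizing $r$, with $r_{11}=r_{\max}$, the Codazzi and Ricci identities give
$$\mathcal Lr_{11}=-\ddot S(\nabla_1r,\nabla_1r)+\mathcal T_1-S-\mathcal T_2r_{11},$$
where $\ddot S$ is the Hessian of $S$ with respect to $r$.

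In case (1.3), $S$ is a symmetric convex function of the radii, so $\ddot S\ge0$. We then put $m'=0$.

In case (1.2), $S^{ij}=aSr^{ij}$ and
$$\ddot S(\nabla_1r,\nabla_1r)=(a^2+Ka')S\,(\nabla_1\log K)^2+aS\sum_{k,l}r^{kk}r^{ll}(\nabla_1r_{kl})^2 .$$
In $\mathcal L\log r_{11}$, the terms with $l=1$ cancel the gradient term produced by the logarithm. Since $Ka'$ is bounded on $[K_0,\infty)$, there is a constant $m'>0$ such that
$$\mathcal L\log r_{11}\le m'S^{ij}\nabla_i\log S\,\nabla_j\log S+\mathcal T_1/r_{11}-\mathcal T_2 .$$
Also $\mathcal L\log S=\mathcal T_2+S^{ij}\nabla_i\log S\,\nabla_j\log S$.

In both cases, $\Phi(t)=\max_{\mathbb S^n}(\log r_{\max}-m'\log S)$ therefore satisfies, almost everywhere,
$$\Phi'\le\mathcal T_1/r_{\max}-\mathcal T_2\le0, \tag{A.5}$$
where the middle term is evaluated at a maximum point.

*Step 3: continuation.* Suppose $R\not\to0$. Then all $\Omega_t$ contain a fixed ball. By (A.3) and (A.5), $S$ and $r$ are bounded above. So is $K$, and hence $r\ge cg$. The equation is thus uniformly parabolic.

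The Krylov–Safonov theorem [21], applied to (A.1), bounds $S$ in a parabolic Hölder norm. At each time, $h$ solves a uniformly elliptic equation with Hölder right side, namely $\log\det r=-\log f^{-1}(S)$ or equation (1.3). The operator is concave or convex in $r$. The Evans–Krylov and Caffarelli estimates [26, Chapters 6 and 8] bound $h$ in $C^{2,\vartheta}(\mathbb S^n)$ for some $\vartheta>0$.

Interpolation with the bound on $h_t$ gives Hölder continuity of $\nabla^2h$ in time, and Schauder theory bounds all derivatives. The solution therefore extends beyond $T$, a contradiction. This proves (i).

*Step 4: proof of (ii).* Put $G(\rho)=\int_0^\rho dx/F(x)$. Then $G(\psi)=T-t$ and $1\le\rho G'/G\le C$. Comparison with spheres gives $\rho_-\le\psi\le\rho_+$. By (2.3), $\rho_\pm/\psi\to1$, and the bodies shrink to a point $x_\infty$.

The circumscribed sphere at time $t$ evolves into a sphere which encloses $x_\infty$ at time $T$. Its radius $\rho$ at that time satisfies $G(\rho)=G(\rho_+)-G(\psi)=o(G(\psi))$, so $\rho=o(\psi)$. With origin $x_\infty$, it follows that $h/\psi\to1$ uniformly.

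Apply (A.3) and (A.4) with $t_0$ defined by $\psi(t_0)=2\psi(t)$. For $t$ near $T$ we obtain
$$cF(\psi)\le S\le CF(\psi).$$

We claim that $r_{\max}\le C\psi$. For $n=1$ this is now immediate. For $n\ge2$, put $\Gamma=r_{\max}/\psi$. Then
$$\bar\kappa\ge c\,\Gamma^{1/(n-1)}/\psi .$$
Indeed, if $K\ge c\psi^{-n}$, the largest curvature is at least $(Kr_{\max})^{1/(n-1)}$. This covers case (1.2), and case (1.3) when the largest term has degree $n$. If that term has lower degree, then $\bar\kappa\ge c\psi^{-n/(n-1)}$, while $r_{\max}\le C$ by (A.5).

By (A.2) and (A.5), the function $\hat\Phi=\Phi-\log\psi+m'\log F(\psi)$ satisfies
$$\hat\Phi'\le\frac{F(\psi)}\psi\Big(C+\frac C\Gamma-c\,\Gamma^{1/(n-1)}\Big).$$
At the maximum point, $\Gamma$ is comparable to $e^{\hat\Phi}$. Hence $\hat\Phi$ is bounded above, which proves the claim.

Since also $K\le C\psi^{-n}$, we get $c\psi g\le r\le C\psi g$. Now rescale lengths by $\psi(t)$ and time by $\psi(t)/F(\psi(t))$. The rescaled equations are uniformly parabolic, and in case (1.2) the rescaled functions $f$ are uniformly bi-Lipschitz on the relevant range. Step 3 then bounds $h/\psi$ in $C^{2,\vartheta}(\mathbb S^n)$. Hence $h/\psi\to1$ in $C^2(\mathbb S^n)$. ∎
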